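\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Not}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fe}{F^{e}_{*}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Amp}{Amp}

\title[Continuity of the $F$-signature function]{A short proof of the continuity of the $F$-signature function}
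\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Pande proved that the $F$-signatures of the section rings of a globally $F$-regular projective variety define a locally Lipschitz function on the ample cone, which extends continuously to the non-zero nef classes and vanishes at those that are not big. We give a short proof of these results. It rests on the fact that deleting a row or a column of a matrix lowers its rank by at most one. The proof also gives a Lipschitz estimate that is uniform up to the whole boundary of the ample cone, away from the origin.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$F$-signature} $s(R)$ of an $F$-finite local domain $R$ of characteristic $p$ is the limiting proportion of the module $\Fe R$ that is free. It originates in \cite{SVdB97} and \cite{HL02}, and the limit was shown to exist in \cite{Tuc12}. It is positive precisely when $R$ is strongly $F$-regular \cite{AL03}.

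For a projective variety $X$ with an ample Cartier divisor $L$, one can evaluate this invariant at the vertex of the section ring $S(X,L)$. The result is positive precisely when $X$ is \emph{globally $F$-regular} \cite{Smi00}. Its dependence on $L$ was described by Von Korff for toric varieties \cite{VK12}, and by Lee and Pande in general. The aim of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorems 1.1 and 4.2]{LP24}}]\label{main}
Let $X$ be a globally $F$-regular projective variety of dimension $d\geq 1$ over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item There is a unique function $s_X\colon \Amp_\QQ(X)\to\RR$ on the rational ample classes such that $s_X([L])=s(S(X,L))$ for every ample Cartier divisor $L$, and
\[ s_X(\lambda\xi)=\lambda^{-1}s_X(\xi)\quad\text{for all $\xi\in\Amp_\QQ(X)$ and $\lambda\in\QQ_{>0}$.} \]
\item The function $s_X$ is continuous.
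\item It extends continuously to the real ample cone $\Amp_\RR(X)$. The extension is locally Lipschitz and satisfies the scaling rule for all real $\lambda>0$.
\end{enumerate}
\end{thm}

The function that we construct is defined on an open half-space of the N\'eron--Severi space $N^1_\RR(X)$. This half-space contains all non-zero nef classes, so the boundary of the ample cone needs no further estimate.

\begin{thm}\label{boundary}
For $X$ as above, $s_X$ extends continuously to the non-zero nef classes, and the extension vanishes at those that are not big. Moreover, for any norm on $N^1_\RR(X)$ there is a constant $C$ such that
\begin{equation}\label{uniform}
|s_X(\xi)-s_X(\eta)|\leq C\,\frac{\|\xi-\eta\|}{\|\xi\|\,\|\eta\|}\quad\text{for all non-zero nef classes $\xi,\eta$.}
\end{equation}
\end{thm}

The first sentence is \cite[Theorem 1.2]{LP24}. The Lipschitz bounds of that paper hold near big and nef classes, with constants that depend on the distance to the boundary of the big cone. In the sequel \cite[Theorem A]{LP26}, Lee and Pande extend $s_X$ to a locally Lipschitz function on the open big cone. Inequality \eqref{uniform} goes beyond these two statements at the nef classes that are not big.

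The proof in \cite{LP24} places a perturbation of $L$ between two multiples of $L$ and bounds the resulting errors by differences of volumes. It then tracks how the constants vary with $L$, and finally removes a bigness hypothesis on the perturbation. It takes as input the scaling rule, due to \cite{VK12} (see also \cite{CR22}). We replace all of these steps by one estimate, made before passing to the limit. Let $a_e(D)$ be the number of trivial summands of $\Fe\cO_X(D)$. This number is the rank of a bilinear pairing, and adding a prime divisor to $D$ only adds some columns to the matrix of the pairing and deletes some rows. Counting them shows that $a_e$ is itself a Lipschitz function of $D$ (Lemma~\ref{key}). We obtain $s_X$ by integrating $a_e$ along rays. The scaling rule is then a change of variables, and the Lipschitz bound passes under the integral sign.

Several ingredients come from earlier work. Lemmas~\ref{formula} and~\ref{numerical} are in \cite{LP24}, as are versions of Lemma~\ref{cutoff} and of the first inequality in \eqref{ranks}; we prove all of them here. The pairing and its behavior under duality are in Pande's paper \cite[Lemma 2.18]{Pan26}. The idea of using duality to control the twist of $mL$ by one fixed divisor also belongs to that line of work; see \cite[Section 2]{Pan26} and \cite[Section 3.1]{LP26}. Our point is that such a bound is uniform in the divisor being twisted. It can therefore be summed along paths of length comparable to $p^e$, and this gives both theorems. Changing a divisor one step at a time is the classical way to prove that the volume is continuous \cite[Theorem 2.2.44]{Laz04}; compare also \cite{BST13} for the $F$-signature of pairs. Integrating over the degree is in the spirit of Trivedi's Hilbert--Kunz density function \cite{Tri18}.

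We define the function in Section 3, prove Theorem~\ref{main} in Section 4, and prove Theorem~\ref{boundary} in Section 5.

\medskip

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, we write $q=p^e$, and $X$ is a normal projective variety over $k$ of dimension $d\geq1$. Divisors and $\RR$-divisors are Weil divisors unless they are called Cartier. We regard $H^0(D)=H^0(X,\cO_X(D))$ as a subspace of $k(X)$ and denote its dimension by $h^0(D)$. We fix a canonical divisor $K_X$ and an ample Cartier divisor $H$, and put $\deg D=D\cdot H^{d-1}$. Principal divisors have degree zero, and non-zero effective divisors have positive degree.

\section{Preliminaries}

\subsection{$F$-signature}

Let $S$ be a finitely generated graded domain with $S_0=k$, and let $\fm=S_{>0}$. Consider the ideal
\[ I_e=\{f\in S \mid \varphi(\Fe f)\in\fm \text{ for all } \varphi\in\Hom_S(\Fe S,S)\}. \]
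It contains $\fm^{[q]}$, and its formation commutes with localization at $\fm$. By \cite[Proposition 4.5 and Theorem 4.9]{Tuc12}, the largest rank of a free summand of $\Fe S_\fm$ is $\dim_k S/I_e$, and the limit
\[ s(S)=\lim_{e\to\infty}\frac{\dim_k S/I_e}{q^{\dim S}} \]
exists. This limit is the \emph{$F$-signature} of $S$.

\subsection{Section rings}

For an ample Cartier divisor $L$, the \emph{section ring} $S(X,L)=\bigoplus_{m\geq0}H^0(mL)$ is a finitely generated graded domain of dimension $d+1$. Its $F$-signature can be expressed through the following numbers.

\begin{dfn}
For a divisor $D$ on $X$, put
\[ V_e(D)=H^0(X,\Fe\cO_X(D)),\qquad W_e(D)=\Hom_{\cO_X}(\Fe\cO_X(D),\cO_X). \]
We define $a_e(D)$ to be the rank of the $k$-bilinear evaluation pairing
\[ W_e(D)\times V_e(D)\longrightarrow H^0(X,\cO_X)=k. \]
\end{dfn}

Duality for the Frobenius map gives
\[ \mathcal{H}om(\Fe\cO_X(D),\cO_X)\cong\Fe\cO_X((1-q)K_X-D); \]
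see \cite[Section 4.1]{SS10}. This holds for every Weil divisor $D$, since both sheaves are reflexive and so are determined on the smooth locus. As $k$ is perfect, we get
\begin{equation}\label{dimensions}
\dim_k V_e(D)=h^0(D),\qquad \dim_k W_e(D)=h^0((1-q)K_X-D).
\end{equation}

\begin{lem}[{\cite[Lemma 4.6]{LP24}}]\label{formula}
For every ample Cartier divisor $L$,
\[ s(S(X,L))=\lim_{e\to\infty}\frac{1}{q^{d+1}}\sum_{m\geq0}a_e(mL). \]
\end{lem}

\begin{proof}
Let $S=S(X,L)$, and write $\Gamma_*\cF=\bigoplus_{j\in\ZZ}H^0(X,\cF(jL))$ for a coherent sheaf $\cF$. Since $L$ is ample, $\cF$ is the sheaf associated to $\Gamma_*\cF$ (see \cite[Lemma II.5.14]{Har77}). Hence degree-preserving $S$-linear maps $\Gamma_*\cF\to\Gamma_*\cG$ correspond to maps of sheaves $\cF\to\cG$.

Grade $\Fe S$ by placing $\Fe S_m$ in degree $m/q$. Every map $\Fe S\to S$ is a finite sum of homogeneous maps. So $I_e$ is homogeneous, and $f\in S_m$ lies in $I_e$ if and only if every map of degree $-m/q$ kills $\Fe f$. Such a map vanishes on $\Fe S_n$ unless $n\equiv m \pmod q$. By the projection formula, it therefore amounts to a degree-preserving map
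\[ \bigoplus_{j\in\ZZ}\Fe S_{m+jq}=\Gamma_*\big(\Fe\cO_X(mL)\big)\longrightarrow \Gamma_*\cO_X=S, \]
that is, to an element of $W_e(mL)$. Thus $\dim_k(S/I_e)_m=a_e(mL)$, and we sum over $m$.
\end{proof}

\subsection{$F$-regularity}

The variety $X$ is \emph{globally $F$-regular} if for each effective divisor $D$ the natural map $\cO_X\to\Fe\cO_X(D)$ splits for some $e\geq1$. We use this hypothesis only through the next lemma.

\begin{lem}[{\cite[Theorem 3.4]{LP24}}]\label{numerical}
If $X$ is globally $F$-regular, then every numerically trivial Cartier divisor $N$ is linearly equivalent to zero.
\end{lem}

\begin{proof}
Nef line bundles on a globally $F$-regular projective variety have no higher cohomology \cite[Corollary 4.3]{Smi00}. On any projective variety, numerically equivalent line bundles have the same Euler characteristic \cite[Ch.~II, \S2]{Kle66}. Hence $h^0(N)=\chi(\cO_X(N))=\chi(\cO_X)=1$. So $N$ is linearly equivalent to an effective divisor of degree zero, which must be $0$.
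\end{proof}

\section{Definition of the $F$-signature function}

We define the function directly on $\RR$-divisors. In Section 4 we show that it is finite and that it computes the $F$-signatures of section rings.

\begin{dfn}
For an $\RR$-divisor $D$ of positive degree, put
\[ \sigma(D)=\limsup_{e\to\infty}\frac{1}{q^{d+1}}\int_0^\infty a_e(\fl{tD})\,dt, \]
where $\fl{tD}$ is obtained by rounding down each coefficient of $tD$.
\end{dfn}

The integrand is a non-negative step function. Substituting $u=\lambda t$ gives
\begin{equation}\label{scaling}
\sigma(\lambda D)=\lambda^{-1}\sigma(D)\quad\text{for all real $\lambda>0$.}
\end{equation}

\begin{Not}
Let $\cP=\{P_1,\dots,P_r\}$ be a finite set of prime divisors that includes the components of $K_X$. We write $\ZZ^\cP\subset\RR^\cP$ for the divisors and the $\RR$-divisors supported on $\cP$, with the norm $\|\sum x_iP_i\|=\sum|x_i|$. All constants below may depend on $X$ and $\cP$, but never on $e$.
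\end{Not}

\begin{lem}\label{cutoff}
Let $\Omega\subset\RR^\cP$ be a compact set on which the degree is positive. There is an integer $T\geq1$ such that $a_e(\fl{tD})=0$ for all $e\geq1$, $D\in\Omega$ and $t\geq Tq$.
\end{lem}

\begin{proof}
If $a_e(\fl{tD})\neq0$, then $W_e(\fl{tD})\neq0$. By \eqref{dimensions}, the divisor $(1-q)K_X-\fl{tD}$ then has non-negative degree. Therefore $t\deg D\leq q\,|\deg K_X|+\sum_i\deg P_i$, and any integer $T>(|\deg K_X|+\sum_i\deg P_i)/\min_{D\in\Omega}\deg D$ will do.
\end{proof}

\section{Continuity of the $F$-signature function}

Theorem~\ref{main} will follow from the next statement, which holds on any normal projective variety.

\begin{thm}\label{lipschitz}
The function $\sigma$ has the following properties.
\begin{enumerate}
\item It is finite and Lipschitz on every compact set $\Omega\subset\RR^\cP$ on which the degree is positive.
\item If $L\in\ZZ^\cP$ has positive degree, then
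$\displaystyle \sigma(L)=\limsup_{e\to\infty}\frac{1}{q^{d+1}}\sum_{m\geq0}a_e(mL)$.
\end{enumerate}
\end{thm}

\subsection{Adding one prime divisor}

We show that changing one coefficient of a divisor of norm $O(q)$ by $1$ changes $h^0$ by $O(q^{d-1})$, and deduce the same for $a_e$.

\begin{lem}\label{sections}
There is a constant $c$ such that, for all $D\in\ZZ^\cP$ and $P\in\cP$,
\[ h^0(D)-h^0(D-P)\leq c\,(1+\|D\|)^{d-1}. \]
\end{lem}

\begin{proof}
Fix an ample Cartier divisor $A$ such that all the sheaves $\cO_X(A\pm P_i)$ are globally generated. Each $A\pm P_i$ is then linearly equivalent to an effective divisor not containing $P$. Let $n=\|D\|$. Since $nA-D$ is a sum of $n$ divisors of the form $A\pm P_i$, we have $D+G\sim nA$ for some effective $G$ not containing $P$. Consider the composite
\[ H^0(D)\subset H^0(D+G)\cong H^0(nA)\longrightarrow H^0(P,\cO_P(nA)). \]
Its kernel is $H^0(D)\cap H^0(D+G-P)$. This equals $H^0(D-P)$, because $G$ is effective and does not contain $P$. Finally, $P$ is one of finitely many projective varieties of dimension $d-1$, so $h^0(P,\cO_P(nA))\leq c(1+n)^{d-1}$ for a suitable $c$.
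\end{proof}

\begin{lem}[Key Lemma]\label{key}
For every $R>0$ there is a constant $C$ such that
\[ |a_e(D)-a_e(D')|\leq C\,q^{d-1}\,\|D-D'\| \]
for all $e\geq1$ and all $D,D'\in\ZZ^\cP$ of norm at most $Rq$.
\end{lem}

\begin{proof}
We can pass from $D$ to $D'$ in $\|D-D'\|$ steps, each adding or subtracting a member of $\cP$, through divisors of norm at most $2Rq$. So it suffices to prove that $|a_e(E+P)-a_e(E)|\leq Cq^{d-1}$ when $P\in\cP$ and both $E,E+P\in\ZZ^\cP$ have norm at most $2Rq$.

The inclusion $\Fe\cO_X(E)\subset\Fe\cO_X(E+P)$ is an equality at the generic point of $X$. It therefore induces inclusions
\[ V_e(E)\subset V_e(E+P),\qquad W_e(E+P)\subset W_e(E). \]
Let $b$ be the rank of the evaluation pairing $W_e(E+P)\times V_e(E)\to k$. This pairing is obtained from the one for $E+P$ by restricting the second variable, and from the one for $E$ by restricting the first. Restricting one variable to a subspace lowers the rank by at most the codimension of that subspace. Writing $E^*=(1-q)K_X-E$ and using \eqref{dimensions}, we get
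\begin{equation}\label{ranks}
\begin{aligned}
0&\leq a_e(E+P)-b\leq h^0(E+P)-h^0(E),\\
0&\leq a_e(E)-b\leq h^0(E^*)-h^0(E^*-P).
\end{aligned}
\end{equation}
Both $E+P$ and $E^*$ have norm at most $(2R+\|K_X\|)q$. By Lemma~\ref{sections}, both right-hand sides are at most $Cq^{d-1}$, where $C=c(1+2R+\|K_X\|)^{d-1}$. Thus $a_e(E)$ and $a_e(E+P)$ lie in the interval $[b,\,b+Cq^{d-1}]$.
\end{proof}

\begin{eg}
If $P$ is a point of $X=\mathbb{P}^1$, then $a_e(mP)=\min(m+1,\,2q-1-m)$ for $0\leq m\leq 2q-2$, and $a_e(mP)=0$ otherwise. The first upper bound in \eqref{ranks} is attained while $a_e(mP)$ increases, and the second while it decreases.
\end{eg}

\subsection{Proofs of Theorems \ref{lipschitz} and \ref{main}}

It remains to integrate the Key Lemma.

\begin{proof}[Proof of Theorem~\ref{lipschitz}]
(a) Take $T$ from Lemma~\ref{cutoff}, so that for $D\in\Omega$ the integral defining $\sigma(D)$ runs over $[0,Tq]$. On this interval $\|\fl{tD}\|\leq Rq$, where $R=T\max_{D\in\Omega}\|D\|+r$. Let $C$ be the constant of Lemma~\ref{key} for this $R$. Comparison with $a_e(0)\leq1$ gives $a_e(\fl{tD})\leq 1+CRq^d$, so $\sigma(D)$ is finite.

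For $D,D'\in\Omega$ we have $\|\fl{tD}-\fl{tD'}\|\leq t\|D-D'\|+r$. Hence
\begin{align*}
\frac{1}{q^{d+1}}\int_0^{Tq}\big|a_e(\fl{tD})-a_e(\fl{tD'})\big|\,dt
&\leq\frac{C}{q^2}\int_0^{Tq}\big(t\|D-D'\|+r\big)\,dt\\
&=\frac{CT^2}{2}\|D-D'\|+\frac{CTr}{q}.
\end{align*}
Letting $e\to\infty$ gives $|\sigma(D)-\sigma(D')|\leq\frac12CT^2\|D-D'\|$.

(b) Take $T$, $R$ and $C$ as above for $\Omega=\{L\}$. Then $\sum_{m\geq0} a_e(mL)=\int_0^{Tq}a_e(\fl{t}L)\,dt$. Since $\|\fl{tL}-\fl{t}L\|\leq\|L\|+r$, Lemma~\ref{key} gives
\[ \frac{1}{q^{d+1}}\int_0^{Tq}\big|a_e(\fl{tL})-a_e(\fl{t}L)\big|\,dt\leq\frac{CT(\|L\|+r)}{q}, \]
and this tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose Cartier divisors $B_1,\dots,B_\rho$ whose classes form a $\ZZ$-basis of the lattice of Cartier divisors modulo numerical equivalence. Let $\cP$ consist of their components and those of $K_X$. For $\xi=\sum x_i[B_i]\in N^1_\RR(X)$, put $D_\xi=\sum x_iB_i\in\RR^\cP$. Define
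\begin{equation}\label{definition}
s_X(\xi)=\sigma(D_\xi)\quad\text{on the half-space}\quad U=\{\xi\in N^1_\RR(X)\mid \xi\cdot H^{d-1}>0\},
\end{equation}
which contains the ample cone. The map $\xi\mapsto D_\xi$ is linear. So $s_X$ satisfies the scaling rule by \eqref{scaling}, and it is Lipschitz on compact subsets of $U$ by Theorem~\ref{lipschitz}(a).

If $L$ is an ample Cartier divisor, then $L\sim D_{[L]}$ by Lemma~\ref{numerical}. Hence $s_X([L])=s(S(X,L))$ by Theorem~\ref{lipschitz}(b) and Lemma~\ref{formula}. Finally, the function in (a) is unique because every rational ample class has a positive multiple that is the class of an ample Cartier divisor.
\end{proof}

\section{Extending the $F$-signature function to the nef cone}

In this section $X$ is globally $F$-regular, and $s_X\colon U\to\RR_{\geq0}$ is the continuous function defined in \eqref{definition}. Recall that the big cone is the interior of the pseudoeffective cone, which is the closed convex cone generated by the effective Cartier divisors.

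\begin{proof}[Proof of Theorem~\ref{boundary}]
For the extension, we only have to check that each non-zero nef class $\xi$ lies in $U$. Choose an irreducible curve $Z$ with $\xi\cdot Z>0$, and $m\geq1$ such that $\mathcal{I}_Z(mH)$ is globally generated. Then $d-1$ general sections of this sheaf cut out an effective $1$-cycle having $Z$ as a component. As $\xi$ is nef, $m^{d-1}\,\xi\cdot H^{d-1}\geq\xi\cdot Z>0$.

Next we show that the open set $U^+=\{\xi\in U\mid s_X(\xi)>0\}$ consists of big classes. Let $\xi\in U^+$ be rational. For some $e$, the step function $t\mapsto a_e(\fl{tD_\xi})$ has positive integral, so it is non-zero at some rational $t>0$. Then $h^0(\fl{tD_\xi})>0$, so a positive multiple of $D_\xi$ is linearly equivalent to an effective Cartier divisor. Thus the rational points of $U^+$, and by density all its points, are pseudoeffective. Being open, $U^+$ lies in the big cone.

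It remains to prove \eqref{uniform}. The nef classes of norm one form a compact subset of $U$. Choose $M$ that is both an upper bound and a Lipschitz constant for $s_X$ on this set. For non-zero nef classes $\xi$ and $\eta$, put $\hat\xi=\xi/\|\xi\|$ and $\hat\eta=\eta/\|\eta\|$, so that $\|\hat\xi-\hat\eta\|\leq2\|\xi-\eta\|/\|\eta\|$. The scaling rule gives
\[ |s_X(\xi)-s_X(\eta)|\leq\frac{|s_X(\hat\xi)-s_X(\hat\eta)|}{\|\xi\|}+s_X(\hat\eta)\left|\frac1{\|\xi\|}-\frac1{\|\eta\|}\right|\leq 3M\,\frac{\|\xi-\eta\|}{\|\xi\|\,\|\eta\|}.\qedhere \]
\end{proof}

\begin{rem}
The half-space $U$ also contains the big cone. For a big Cartier divisor $L$, Lee and Pande show that $q^{-d-1}\sum_m a_e(mL)$ converges, and they define the $F$-signature of $L$ as its limit \cite[Theorem A]{LP26}. By Theorem~\ref{lipschitz}(b), scaling and continuity, the function \eqref{definition} agrees with theirs on the big cone. We have neither used nor reproved that convergence: an upper limit suffices for the arguments above, and for ample $L$ the limit exists by \cite{Tuc12}.
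\end{rem}

\end{document}
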